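\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\NN}{\mathcal N}
\begin{document}

\title{Coordination and soft modes of a model silica glass:\\
a lower bound on the Boson peak}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a harmonic model of silica in which the deformations of each
polyhedron are randomly coupled to the Si-O-Si angles at its corners. For an
arbitrary network and arbitrarily weak Gaussian couplings we prove that the
fraction of modes below a low frequency $\omega$ is at least
$c\sqrt{\omega^2-\epsilon}-(z-4)/3$. Here $z\geq4$ is the mean silicon
coordination, $\epsilon$ bounds the remaining force constants and $c>0$ does
not depend on the sample size. This establishes, in a disordered
three-dimensional model, the soft-mode bound proposed by Wyart, Nagel and
Witten. In particular the Boson peak intensity is at least of order
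$(\sqrt\epsilon+z-4)^{-2}$, whatever the ring statistics and the medium range
order.
\end{abstract}

\maketitle

\section{Introduction}

Which part of the structure of a glass is responsible for its Boson peak (BP),
the maximum of the reduced density of states $g(\omega)/\omega^2$, is an old
question. In silica, coupled rotations of the SiO$_4$ tetrahedra were proposed
early on \cite{buch}. Jund, Rarivomanantsoa and Jullien \cite{jund} tested this
idea by multiplying the charges of the BKS potential \cite{bks} by a factor
$\lambda$, in samples of 648 atoms. They saw the BP sharpen above
$\lambda\approx0.5$, as the silicon coordination comes down to four. However a
First Sharp Diffraction Peak (FSDP) and a peaked ring size distribution appear
in the same range, so that these data cannot tell which feature is sufficient.

Later work points to the coordination. A network of corner-sharing tetrahedra
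is isostatic: it has as many stiff constraints as degrees of freedom. Its
computed density of states stays finite down to zero frequency
\cite{trach,mizuno}, and weaker forces turn this plateau into a BP
\cite{wyartsil,mizuno}. Experiments on chemically different tetrahedral
networks also stress the role of connectivity \cite{soren}. Wyart, Nagel and
Witten \cite{wnw} argued that in such systems the fraction of modes below
$\omega$ is at least proportional to $\omega$, above a threshold set by the
excess coordination. Their argument assumes that the modes freed by cutting the
sample are extended, which was later found not to hold in general
\cite{sussman}. The improved argument of Yan, DeGiuli and Wyart \cite{yan}
relies on scaling and orthogonality assumptions that were checked numerically,
and effective medium theory \cite{emt,emt2,during} reaches the same law within
an uncontrolled approximation. We know of no proof for a disordered tetrahedral
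network. Counting alone cannot provide one, since some ordered isostatic
lattices have no soft modes other than sound \cite{sun,baardink}.

The question is therefore the following: once some disorder is present, is
fourfold coordination enough to force the soft modes? We prove that it is, for
a valence force field with random cross terms. The network is arbitrary, and
nothing is assumed about the shape of the modes.

\section{Model}

We consider any configuration of SiO$_2$ in a periodic box, with $d$
mass-weighted displacement coordinates $u$ and hence $d/9$ silicon atoms. Each
silicon atom and its $z_T\geq3$ oxygen neighbors form a unit $T$. The unit has
$3z_T-3$ internal coordinates $q_T(u)$, linear in the displacements of its
atoms and normalized so that its own deformation energy is $|q_T|^2/2$. For a
tetrahedron these are nine combinations of Si-O stretches and O-Si-O bends. If
$z$ is the mean of $z_T$, the total number $M$ of these coordinates satisfies
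\begin{equation}
M-d=\frac{z-4}{3}\,d .
\label{count}
\end{equation}
We set $\delta=\max\{(z-4)/3,\,0\}$.

An oxygen atom $o$ bonded to exactly two silicon atoms is called a bridge, and
$\phi_o(u)$ is the linearized change of its Si-O-Si angle. For a straight
bridge we choose one plane of bending. The dynamical matrix $D$ is defined by
\begin{equation}
u^\top Du=\sum_T\Big|q_T(u)+\sum_{o\in T}\gamma_{To}\,\phi_o(u)\Big|^2
+u^\top Wu ,
\label{model}
\end{equation}
where $o$ runs over the bridges of $T$. We write the sum over $T$ as $|Cu|^2$,
with $C$ an $M\times d$ matrix.

The vectors $\gamma_{To}$ describe the stretch-bend and bend-bend cross terms,
and the form (\ref{model}) is obtained from such terms by completing the
square. They express the fact that the preferred shape of a unit depends on the
angles at its corners, as is known for the Si-O distance \cite{hill}. To mimic
the variety of environments in a glass, we take their components to be
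independent Gaussian variables with bounded means and standard deviation
$\sigma>0$. This is the only source of randomness, and $\langle\cdot\rangle$
denotes the average over it.

The symmetric matrix $W$ collects everything else: the relaxed Si-O-Si
stiffness, torsions, prestress, and the Coulomb and dispersion forces between
units. It may have any range and may depend on the $\gamma_{To}$. We only
require that the glass be stable, $D\geq0$, and that no eigenvalue of $W$
exceed a number $\epsilon\geq0$.

Finally we assume ordinary local bounds. We have $z_T\leq z_m$, the force
constants of the units are bounded, the Si-O and Si-Si distances within a
bridge are bounded above and below, and there are at least $\kappa d$ bridges,
with $\kappa>0$. In defect-free silica $z_m=4$ and $\kappa=2/9$.

\section{Results and discussion}

Let $N(\omega)$ be the average fraction of the eigenvalues of $D$ that do not
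exceed $\omega^2$. Our main result is the following.

\medskip
\noindent{\bf Theorem.} {\it There are constants $c>0$ and $\omega_0>0$,
depending only on $\sigma$ and on the bounds just listed, such that for every
network and every sample size}
\begin{equation}
N(\omega)\geq c\sqrt{\omega^2-\epsilon}-\delta ,
\qquad \epsilon\leq\omega^2\leq\epsilon+\omega_0^2 .
\label{main}
\end{equation}

For perfect tetrahedra without residual forces this reads $N(\omega)\geq
c\,\omega$, to be compared with the Debye law $N\propto\omega^3$. We first
reduce (\ref{main}) to a statement on random matrices, then prove that
statement, and finally turn to the BP.

\medskip
\noindent{\it Reduction to independent columns.}
Let $v_o$ be the shortest displacement of the atom $o$ alone for which
$\phi_o(v_o)=1$. Its norm is bounded, because the gradient of the angle with
respect to the oxygen position has length $\ell_{12}/(\ell_1\ell_2)$, where
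$\ell_1,\ell_2$ are the Si-O distances and $\ell_{12}$ is the Si-Si distance.
Moreover $v_o$ changes no other bridge angle. Every displacement thus has a
unique decomposition
\[
u=\sum_o\phi_o(u)\,v_o+u_0 ,
\]
where $u_0$ leaves all the bridge angles unchanged. Let $x$ consist of the
numbers $\phi_o(u)$ and of the components of $u_0$ in an orthonormal basis of
such displacements. Each atom enters at most $z_m$ angles, so that
$|x|\leq\beta|u|$ with a constant $\beta$ fixed by the local bounds.

Write $Cu=Ax$. The columns of $A$ associated with $u_0$ are not random. The
column of a bridge $o$ between $T$ and $T'$ is
\[
\xi_o=\big(q_T(v_o)+\gamma_{To},\ q_{T'}(v_o)+\gamma_{T'o}\big),
\]
and vanishes outside the set $J_o$ of the rows of these two units. These
columns are independent. Each has at most $m=6(z_m-1)$ nonzero entries and a
mean of norm at most some constant $b$. No row belongs to more than $\mu=z_m$
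of the sets $J_o$.

Let $\NN(\eta)$ be the number of eigenvalues of $A^\top A$ in $[0,\eta^2]$. On
the corresponding subspace $u^\top Du\leq(\beta^2\eta^2+\epsilon)|u|^2$, so by
the minimax principle
\begin{equation}
N\big(\sqrt{\beta^2\eta^2+\epsilon}\,\big)\geq\langle\NN(\eta)\rangle/d .
\label{minimax}
\end{equation}
It remains to bound $\NN$, which we do with the following statement.

\medskip
\noindent{\bf Proposition.} {\it Let $A$ be a real $M\times d$ matrix, and
$\Delta=\max\{M-d,0\}$. Suppose that $n$ of its columns $\xi_o$ are
independent and that the others are fixed. Suppose that $\xi_o$ is uniform in
the ball of radius $\sqrt m$, centered at zero, of the vectors supported on a
set $J_o$ of rows, with $2\leq|J_o|\leq m$, and that no row belongs to more
than $\mu$ of these sets. Then}
\begin{equation}
\langle\NN(\eta)\rangle\geq c_0\,n\,\eta-\Delta,\qquad 0<\eta\leq1,
\label{prop}
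\end{equation}
{\it where $c_0>0$ depends only on $m$ and $\mu$.}
\medskip

To deduce the theorem, note that on the centered ball of radius $\sigma$ the
Gaussian density of $\xi_o$ is at least $p_0$ times the uniform density, with
\[
p_0=(2m)^{-m/2}\exp[-(1+b/\sigma)^2/2].
\]
We can therefore generate $\xi_o$ by tossing a coin. With probability $p_0$ it
is uniform in that ball, and otherwise it is drawn from the remaining law. Fix
the coins and the columns of the second kind. The proposition then applies to
$A\sqrt m/\sigma$, and the mean of $n$ over the coins is at least $p_0\kappa
d$. Equations (\ref{count}), (\ref{minimax}) and (\ref{prop}) give
(\ref{main}) with $\omega_0=\beta\sigma/\sqrt m$ and
$c=c_0p_0\kappa/\omega_0$.

\medskip
\noindent{\it Comparison of two frequencies.}
We now prove the proposition. Fix the constants
\[
K=21m,\qquad\theta^2=\frac1{16(m+1)K},\qquad\rho=m^{-m/2},
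\]
and define
\[
X=(A^\top A+\eta^2)^{-1},\qquad Y=(AA^\top+\eta^2)^{-1}.
\]
A prime will denote the same quantity at the lower frequency
$\eta'=\theta\eta$. Let $P$ and $\tilde P$ be the spectral projectors of
$A^\top A$ and $AA^\top$ on $[0,\eta^2]$. They select the soft displacements
and the nearly self-balanced stresses. The two matrices have the same nonzero
eigenvalues, whence the Maxwell-Calladine count \cite{calladine}
\begin{equation}
\tr P=\NN,\qquad\tr\tilde P=\NN+M-d .
\label{maxwell}
\end{equation}
For an eigenvalue $E>\eta^2$ one has $1/(E+\eta'^2)\leq2/(E+\eta^2)$, while
$\eta'^2/(E+\eta'^2)\leq1$ for all $E\geq0$. Consequently
\begin{equation}
P\geq\eta'^2(X'-2X),\qquad\tilde P\geq\eta'^2(Y'-2Y).
\label{proj}
\end{equation}
We call a column $o$ {\it slow} if $X'_{oo}>4X_{oo}$, and a row $i$ slow if
$Y'_{ii}>4Y_{ii}$.

Slow columns are quickly exhausted when columns are deleted. More precisely,
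let $H_0$ be a positive semidefinite matrix with $\nu$ eigenvalues in
$[0,\eta^2]$. Delete some of its indices one after another, which gives
principal submatrices $H_1,H_2,\ldots$ We claim that {\it at most $L\nu$ of
these indices are slow at the moment of their deletion}, where
$L=\log_2\theta^{-2}$.

Indeed, let $n_k(E)$ count the eigenvalues of $H_k$ up to $E$. By interlacing,
$n_k-n_{k+1}$ equals 0 or 1. For the index deleted from $H_k$, the diagonal
element of $(H_k+\eta^2)^{-1}$ is
$r=\det(H_{k+1}+\eta^2)/\det(H_k+\eta^2)$. Hence
\begin{align*}
\ln\frac{r'}{r}&=\int_0^\infty[n_k(E)-n_{k+1}(E)]\,f(E)\,dE,\\
f(E)&=\frac1{E+\eta'^2}-\frac1{E+\eta^2}>0 .
\end{align*}
The range $E>\eta^2$ contributes less than $\ln2$. For a slow index the range
$E\leq\eta^2$ must therefore contribute more than $\ln2$. These last
contributions are nonnegative and telescope, so their sum over $k$ is at most
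$\nu\int_0^\infty f=\nu\ln\theta^{-2}$. This proves the claim.

\medskip
\noindent{\it Average over one column.}
Next we fix all the columns except $\xi=\xi_o$, in the spirit of Wegner's
estimate \cite{wegner}. Let $A_o$ be the matrix without this column, and let
$\Gamma$ be the $J_o\times J_o$ block of $(A_oA_o^\top+\eta^2)^{-1}$. It does
not depend on $\xi$. The Schur complement and Sherman-Morrison formulas give,
for $X_{oo}$ and for the $J_o\times J_o$ block $Y_J$ of $Y$,
\begin{equation}
\eta^2X_{oo}=\frac1{1+\xi^\top\Gamma\xi},\qquad
Y_J=\Gamma-\frac{\Gamma\xi\xi^\top\Gamma}{1+\xi^\top\Gamma\xi}.
\label{cavity}
\end{equation}
Let $a_1\geq a_2\geq\ldots$ be the eigenvalues of $\Gamma$, with orthonormal
eigenvectors $y_1,y_2,\ldots$, and let $\xi_j=\xi\cdot y_j$. Then
\begin{equation}
y_1^\top Y_Jy_1=\frac{a_1s}{s+a_1\xi_1^2},\qquad
s=1+\sum_{j\geq2}a_j\xi_j^2 ,
\label{y11}
\end{equation}
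and the same holds for the primed quantities. We set
\[
Q=\sqrt{(1+a_1)(1+a_2)},\qquad w=\sqrt{\frac{1+a_2'}{1+a_1'}}\leq1 .
\]
Since $\Gamma\leq\Gamma'\leq\theta^{-2}\Gamma$, we have $Q\leq
Q'\leq\theta^{-2}Q$.

We shall show that, with $c_1=\rho\theta^2/[5(m+1)]$ and with probabilities
and averages taken over $\xi$ only,
\begin{equation}
\Pr(o\text{ is slow})+\frac1\eta\sum_{i\in J_o}\langle\tilde P_{ii}\rangle
\geq c_1
\label{locA}
\end{equation}
if $Q\geq1/\eta$, whereas
\begin{equation}
\Pr(\text{a row of }J_o\text{ is slow})+\frac1\eta\langle P_{oo}\rangle
\geq c_1
\label{locB}
\end{equation}
if $Q<1/\eta$.

We use two events. In any orthonormal frame the ball contains the cube
$[-1,1]^{|J_o|}$, on which the density of $\xi$ is at least
$\rho\,2^{-|J_o|}$. Hence
\[
\mathcal E_1=\{|\xi\cdot y_1|\geq1/2\}
\]
has probability at least $\rho/2$. Similarly, for a unit vector $y$ orthogonal
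to $y_1'$,
\[
\mathcal E_2(y)=\{|\xi\cdot y_1'|\leq w,\ |\xi\cdot y|\geq1/2\}
\]
has probability at least $\rho w/2$. Recall also that $|\xi|^2\leq m$. There
are four cases.

(i) Suppose that $Q\geq1/\eta$ and $1+a_1'\leq K(1+a_1)$. On $\mathcal E_1$,
Eq.~(\ref{cavity}) gives
\[
\eta^2X_{oo}\leq\frac4{1+a_1},\qquad
\eta'^2X'_{oo}\geq\frac1{mK(1+a_1)} .
\]
Thus $X'_{oo}/X_{oo}\geq1/(4mK\theta^2)>4$. The column is slow with
probability at least $\rho/2$, and (\ref{locA}) holds.

(ii) Suppose that $Q\geq1/\eta$ and $1+a_1'>K(1+a_1)$. On
$\mathcal E_2(y_2')$ we have $a_1'(\xi\cdot y_1')^2\leq1+a_2'\leq4s'$, so that
(\ref{y11}) gives $y_1'^\top Y_J'y_1'\geq a_1'/5$. On the other hand
$Y_J\leq\Gamma\leq a_1$. Using (\ref{proj}) and $K\geq42$,
\[
\sum_{i\in J_o}\tilde P_{ii}\geq\eta'^2\Big(\frac{a_1'}5-2a_1\Big)
\geq\frac{\eta'^2(1+a_1')}7 .
\]
The left side is never negative, and $w(1+a_1')=Q'\geq1/\eta$. Its average is
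therefore at least $\rho\theta^2\eta/14$, and (\ref{locA}) holds.

(iii) Suppose that $Q<1/\eta$ and $1+a_2'>K(1+a_2)$. On $\mathcal E_1$,
Eq.~(\ref{y11}) gives $y_1^\top Y_Jy_1\leq4(1+ma_2)$. Since
$y_j^\top Y_Jy_j\leq a_2$ for $j\geq2$, we get $\tr Y_J\leq5m(1+a_2)$. But
$Y_J'$ is positive and differs from $\Gamma'$ by a matrix of rank one, so by
interlacing
\[
\tr Y_J'\geq a_2'>20m(1+a_2)\geq4\tr Y_J .
\]
Some row of $J_o$ is then slow, and (\ref{locB}) holds.

(iv) Suppose that $Q<1/\eta$ and $1+a_2'\leq K(1+a_2)$. Choose $y$ orthogonal
to $y_1'$ in the plane spanned by $y_1$ and $y_2$, so that $\Gamma\geq
a_2\,yy^\top$. On $\mathcal E_2(y)$,
\begin{align*}
1+\xi^\top\Gamma'\xi&\leq(m+1)(1+a_2'),\\
1+\xi^\top\Gamma\xi&\geq(1+a_2)/4\geq(1+a_2')/(4K).
\end{align*}
By (\ref{proj}) and (\ref{cavity}),
\[
P_{oo}\geq\frac{(m+1)^{-1}-8K\theta^2}{1+a_2'}=\frac1{2(m+1)(1+a_2')} .
\]
Now $w/(1+a_2')=1/Q'\geq\theta^2\eta$. Hence $\langle
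P_{oo}\rangle\geq\rho\theta^2\eta/[4(m+1)]$, and (\ref{locB}) holds.

\medskip
\noindent{\it Sum over the network.}
The terms containing $P$ and $\tilde P$ can be summed with (\ref{maxwell}). To
control the slow terms we freeze a few angles (delete columns) or cut a few
constraints (delete rows). Adding constraints with a density proportional to
the frequency is an idea of Ref.~\cite{yan}, and the choice of a good density
by telescoping is akin to the pinning lemmas used for sparse random matrices
\cite{pin}. The useful fact here is that freezing can only increase $Q$ and
cutting can only decrease it.

Let $n_+$ be the expected number of random columns of $A$ with
$Q\geq1/\eta$, let $n_-=n-n_+$, and put
\[
F=\langle\NN(\eta)\rangle+\Delta,\qquad p=\frac{c_1\eta}{4(\mu+m)} .
\]

First give each random column an independent time, uniform in $[0,1]$, and
delete it at that time. By the claim above, applied to $A^\top A$, the
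expected number of slow deletions is at most $LF$. At time $t$ such deletions
occur at a rate which is at least the expected number of slow random columns
still present. There is thus a deterministic $t\leq p$ at which this number is
at most $LF/p$.

Consider the matrix at this time. Deleting columns does not increase $\NN$, so
(\ref{maxwell}) gives $\langle\tr\tilde P\rangle\leq F+pn$. It lowers
$A_oA_o^\top$, and therefore raises $\Gamma$ and $Q$. The event that column $o$
survives and had $Q\geq1/\eta$ in the original matrix is independent of
$\xi_o$. We may thus apply (\ref{locA}) on this event and sum over $o$:
\begin{equation}
c_1(1-p)\,n_+\leq\frac{LF}p+\frac{\mu(F+pn)}\eta .
\label{sumA}
\end{equation}

Now start again from $A$, and delete instead the rows of $\bigcup_oJ_o$ at
independent uniform times. There are at most $mn$ of them. The claim applied to
$AA^\top$ gives a time $t\leq p$ at which the expected number of slow rows
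among those that remain is at most $LF/p$. Each deletion raises $\NN$ by at
most one, so that $\langle\tr P\rangle\leq F+pmn$.

A given set $J_o$ is untouched with probability at least $1-mp$. In that case
$\Gamma$ and $Q$ have not increased, because the inverse of a principal
submatrix of a positive matrix is at most the corresponding block of the
inverse. Summing (\ref{locB}) over the untouched columns that had $Q<1/\eta$
gives
\begin{equation}
c_1(1-mp)\,n_-\leq\frac{\mu LF}p+\frac{F+pmn}\eta .
\label{sumB}
\end{equation}

We add (\ref{sumA}) and (\ref{sumB}), and use $mp\leq1/4$ and
$1/\eta\leq L/p$:
\[
\frac34\,c_1n\leq\frac{2(\mu+1)LF}p+\frac14\,c_1n .
\]
This is (\ref{prop}) with $c_0=c_1^2/[16L(\mu+1)(\mu+m)]$, and the proof of
the theorem is complete. $\square$

\medskip
\noindent{\it The Boson peak.}
The bound is not produced by rare samples. Changing one column of $A$ changes
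$\NN$ by at most one, so by the bounded differences inequality \cite{mcd} the
probability that $\NN/d$ lies more than $h$ below its mean is at most
$e^{-2h^2d}$. Individual large samples thus obey (\ref{main}) up to a
vanishing error.

In the limit of large samples, let $g=dN/d\omega$ and
\[
\omega_*=\sqrt\epsilon+\delta/c .
\]
Then $N(\omega)\geq c(\omega-\omega_*)$ for $\omega\leq\omega_0$. The BP
intensity $I=\sup g(\omega)/\omega^2$ is, up to the unit of frequency, the
quantity followed in Ref.~\cite{jund}. It satisfies $N(\omega)\leq
I\omega^3/3$. Taking $\omega=3\omega_*/2$, we obtain for
$\omega_*\leq2\omega_0/3$
\begin{equation}
I\geq\frac{4c}{9\,\omega_*^2}.
\label{height}
\end{equation}
The intensity therefore diverges, at least as $(\sqrt\epsilon+\delta)^{-2}$,
when the units become tetrahedra and the residual forces become weak. If $g$
stays below some $g_m$, the maximum must lie below
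$\frac32\omega_*\sqrt{g_m/c}$, so the peak moves down as it grows. The area
under the curve is proportional to the classical mean square displacement, and
it obeys
\begin{equation}
\int_0^\infty\frac{g(\omega)}{\omega^2}\,d\omega
=\int_0^\infty\frac{2N(\omega)}{\omega^3}\,d\omega
\geq\frac c{\omega_*}\Big(1-\frac{\omega_*}{\omega_0}\Big)^2 .
\end{equation}
These are the exponents of effective medium theory for unstressed networks
\cite{emt,during}. Neither the ring sizes nor the structure factor enter the
constants. Within the model, the FSDP and the peaked ring distribution which
accompany the BP in Ref.~\cite{jund} are thus not needed to produce the soft
modes.

One may ask whether the Gaussian tails alone are responsible, since they allow
an occasional oxygen atom to be very loosely bound. They are not. With all the
other atoms held fixed, the stiffness of the motion $v_o$ is proportional to
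$|\xi_o|^2$, and $\xi_o$ has 18 components in a tetrahedral network. Such
isolated motions would give $N\propto\omega^{18}$. The linear law comes from
the relaxation of the surrounding network, through the count (\ref{maxwell}).

In fact bounded couplings of any amplitude $\gamma_0$ are enough if their range
is sufficient. Divide the box into cells of bounded size. Couple each unit to
all the bridges of every cell in which it has a bridge, with independent
coefficients uniform in $[-\gamma_0,\gamma_0]$. Suppose that each cell contains
$\ell\geq4z_mb/\gamma_0$ bridges, where $b$ now bounds the norm of the
nonrandom part of $\xi_o$.

In a given cell, rotate the $\ell$ angular coordinates so that one of them
corresponds to the displacement $\ell^{-1/2}\sum_ov_o$. The entry of the
associated column in row $i$ is $\ell^{-1/2}\sum_o\gamma_{io}$ plus a constant
of modulus at most $z_mb/\sqrt\ell\leq\gamma_0\sqrt\ell/4$. The cube
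$[-\gamma_0,\gamma_0]^\ell$ contains a cylinder of radius $\gamma_0/2$ and
half-length $\gamma_0\sqrt\ell/2$ along its diagonal. With a fixed positive
probability this column is therefore uniform in the centered ball of radius
$\gamma_0\sqrt\ell/4$, independently of the other columns. The coin-tossing
argument applies again, and (\ref{main}) holds with other constants.

These results have three limitations. First, the randomness of the cross terms
is an assumption. In the BKS model all the force constants are functions of the
positions, and our proof covers neither purely positional disorder nor the
value of $\lambda$ at which tetrahedra form. Second, our constant $c$ is very
small, and decreases exponentially with $1/\sigma^2$. The theorem fixes
exponents, and should not be used to estimate the height of the peak in real
silica.

Third, like Ref.~\cite{jund}, we have not divided $I$ by the Debye level. In an
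isotropic solid this level is of order $G^{-3/2}$, where $G$ is the shear
modulus. By (\ref{height}), $I$ exceeds it by a diverging factor whenever
$G\gg\omega_*^{4/3}$. This condition is met by the effective medium value
$G\propto\omega_*$ \cite{emt,during}, but we have not proved it.

\section{Conclusion}

We have shown that, in a model silica glass with random valence cross terms,
the fraction of modes below $\omega$ grows at least linearly above a frequency
of order $\sqrt\epsilon+z-4$. The result holds for every network with bounded
local geometry, at every sample size and for arbitrarily weak disorder. In this
model it turns the observed correlation between tetrahedral units and a strong
Boson peak into an inequality, which involves the structure only through the
silicon coordination and local bounds. It also proves the isostatic soft-mode
bound without any hypothesis on the modes themselves. A lower bound on the
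shear modulus, and the case of purely positional disorder, are the natural next
steps.

\end{document}
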